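\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=2pt,topsep=4pt}
\setlist[itemize]{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{When Obedience Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal chooses a correlation device for a finite game of complete information and ranks devices by a Hausdorff-continuous function of their sets of equilibrium payoffs. \citet{W26a} determines the monotone, internal evaluations for which obedient direct devices are always optimal. I remove both hypotheses. I characterize all continuous evaluations with this property, and give a formula for the largest loss that the restriction to obedient direct devices can cause. I also obtain Whitmeyer's representation from a weaker monotonicity axiom, using only games with two agents.
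\end{abstract}

A recommendation that agents are willing to follow may also be one they are willing to ignore, or to use for something else. A principal who cares about all the equilibria of her device may therefore do better by sending signals that are not recommendations. For which attitudes toward multiplicity does this never happen?

Let her evaluate the set $S$ of her equilibrium payoffs by a continuous function $\V$, and say that the \textit{obedience principle} holds if obedient direct devices give her the same optimal value as arbitrary devices. For games of complete information, \citet[Theorem 4.1]{W26a} assumes that $\V$ is internal ($\min S\le\V(S)\le\max S$) and payoff monotone (raising her payoff at every action profile does not lower the evaluation). He proves that the principle holds in every game exactly when
\begin{equation}\label{eq:formula}
\V(S)=\max\{\min S,h(\max S)\}
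\end{equation}
for an increasing $h\colon\R\to[-\infty,\infty)$ that is continuous in the extended-real topology and satisfies $h(b)\le b$. I call such an $h$ \textit{admissible}.

Payoff monotonicity is a strong assumption: it forces $\V$ to ignore every equilibrium but the best and the worst. Without it \eqref{eq:formula} is no longer necessary, and the question becomes which collections of payoff sets the obedient direct devices of a single game can generate.

\textbf{I characterize the obedience principle for every continuous $\V$}, monotone or not, internal or not (Theorem \ref{thm:main}). For a set $N$ of Nash payoffs and an interval $J$ of correlated-equilibrium payoffs, I define from $\V$ alone a number $w(N,J)$ that obedient direct devices can always secure. The principle holds if and only if $\V(S)\le w(N,J)$ whenever $N\subseteq S\subseteq J$. More precisely, the supremum of $\V(S)-w(N,J)$ equals the supremum, over all games, of the principal's loss from obedience. The definition of $w$ reflects three facts: Nash payoffs survive under every device, payoff sets vary upper hemicontinuously over a convex set of devices, and agents cannot manufacture correlation. The theorem says that nothing else matters. The third fact is indispensable, as an example shows.

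My second result identifies how little is needed for \eqref{eq:formula}. For internal $\V$, \textbf{it is enough that adding a positive constant to all payoffs does not hurt the principal, and two agents suffice} (Theorem \ref{thm:two}). Whitmeyer's argument uses three agents, and with one the principle always holds.

One question remains open. The games behind Theorem \ref{thm:main} have many agents, and I do not know whether a bounded number suffices for an arbitrary continuous $\V$.

\subsection*{Related Work}

The model and the question are those of \citet{W26a}, who also shows that under incomplete information the only continuous internal evaluation satisfying the principle is the maximum. \citet{W26b} treats the revelation principle. Continuous objectives over sets of equilibria appear in \citet{BMV24}. \citet{Ray02} shows that an indirect device can remove a disobedient equilibrium of the direct device of \citet{Aum74}; see also \citet{KRS10}.

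My necessity argument is a universality result, in the spirit of \citet{LSV11} for Nash and correlated payoff sets and of \citet{Levy16} and \citet{VV16} for Nash equilibria. Those papers prescribe equilibrium sets of one game. I need to prescribe the equilibrium payoffs of the extension of a game by each of its correlated equilibria. From \citet{LSV11} I borrow two ideas: a safe action that makes other actions optimal only under certainty about the opponents, and a cycle of incentive constraints that pins down a correlated equilibrium. Lemma \ref{lem:information} is an entropy version of ideas of \citet{Gos00} and \citet{LRS13} on garblings that preserve equilibria.

\section{Intuition}

Suppose that every obedient direct device in some game has value below $r$. Move along a segment from the principal's worst correlated equilibrium to her best. For each payoff $s$ on the way, we find a set $\tau(s)$ of value below $r$ that contains $s$ and the Nash payoffs. I call $\tau$ a \textit{spine}. Any other correlated equilibrium with payoff $s$ is joined to the spine by a segment on which the obedient payoff stays at $s$, so its payoff set is \textit{attached} to $\tau(s)$.

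There is one more restriction. The outcome of a disobedient equilibrium is itself an obedient direct device, and it is less correlated than the device that produced it. Take the least correlated device among those with obedient payoff in a closed set $Z$. Each of its equilibria with payoff in $Z$ must be a copy of it, with the same payoff set. So a single set is attached at all of its points in $Z$. I call a spine with this property \textit{grounded}.

For the converse, I turn a grounded spine into a game. A correlated equilibrium of that game is essentially a lottery $\alpha$ over labels, each carrying a payoff. In any equilibrium under it, the agents either keep the recommended label or all move to one fixed label. They can move in two ways. When $\alpha$ is spread out, they can demonstrate what $\alpha$ is, which lets me prescribe the available labels as a function of $\alpha$. When $\alpha$ is concentrated on one label, they can instead use a secret coin that comes with that label. The coin can be passed to fewer agents but never to more, and groundedness is what makes these one-way moves sufficient.

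\subsection{Two agents}

For two agents I use games whose actions form disjoint cycles. An agent plays an action only if he is sure that his opponent plays one of its two neighbors. A device that draws an edge of one cycle then supports play on another cycle exactly when the first length is a multiple of the second. Choosing lengths lets me compare an arbitrary payoff set with an interval in both directions, and these comparisons yield \eqref{eq:formula}.

\section{The Design Problem}

An \textit{environment} $E=((A_i,u_i)_i,v)$ is a finite game together with a payoff $v\colon\prod_iA_i\to\R$ for the principal. A \textit{device} $\lambda$ is a distribution on a product of finite signal sets, one for each agent. Each agent sees only his own signal and then chooses an action, possibly at random. An \textit{equilibrium} under $\lambda$ is a Bayesian Nash equilibrium of this game, and $S(\lambda)$ is the set of the principal's expected payoffs in such equilibria. Signals of probability zero are ignored throughout.

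A device is \textit{direct} if the signals are actions, and \textit{obedient} if playing them is an equilibrium. The obedient direct devices form the polytope $\CE(E)$ of correlated equilibria. Write $v(q)$ for the payoff from obeying $q\in\CE(E)$. Let $\mathsf J(E)=v(\CE(E))$, a compact interval, and let $\mathsf N(E)$ be the set of the principal's Nash payoffs.

Let $\K(\R)$ be the space of nonempty compact subsets of $\R$ with the Hausdorff distance $d_H$. The only standing assumption on $\V\colon\K(\R)\to\R$ is continuity. The compact subsets of a compact interval form a compact space, so $\V$ is uniformly continuous on them. Define
\[
W(E)=\sup_\lambda\V(S(\lambda)),\qquad W^O(E)=\sup_{q\in\CE(E)}\V(S(q)).
\]

I use the following standard facts \citep[see][Lemma 4.4]{W26a}. The action distribution of any equilibrium under any device lies in $\CE(E)$, and $\mathsf N(E)\subseteq S(\lambda)\subseteq\mathsf J(E)$. The product distribution $p$ of a Nash equilibrium is obedient and has $S(p)=\mathsf N(E)$. Also, $q\mapsto S(q)$ is upper hemicontinuous on $\CE(E)$, since the equilibrium inequalities are jointly continuous in the device and the strategies.

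\section{Arbitrary Continuous Evaluations}

In what follows, $N$ and $S$ denote members of $\K(\R)$ and $J$ a compact interval.

\begin{definition}
Fix $N\subseteq J$ and $r>\V(N)$.
\begin{enumerate}
\item A compact set $T$ is \textit{low} if $N\subseteq T\subseteq J$ and $\V(T)<r$.
\item A \textit{spine} is an upper hemicontinuous correspondence $\tau$ on $J$ such that each $\tau(s)$ is low and contains $s$.
\item A low set $T$ is \textit{attached} to $\tau$ at $s\in T$ if there are low sets $T=T_0,T_1,\dots,T_m=\tau(s)$, all containing $s$, such that any two consecutive ones are nested.
\item The spine $\tau$ is \textit{grounded} if every nonempty closed $Z\subseteq J$ meets some low set $T$ that is attached at every point of $T\cap Z$.
\end{enumerate}
Let $w(N,J)$ be the infimum of the $r>\V(N)$ for which a grounded spine exists.
\end{definition}

The infimum is finite, since $\tau\equiv J$ is a grounded spine for large $r$.

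\begin{theorem}\label{thm:main}
For every continuous $\V$,
\begin{equation}\label{eq:loss}
\sup_E\,\bigl[W(E)-W^O(E)\bigr]=\sup_{N\subseteq S\subseteq J}\bigl[\V(S)-w(N,J)\bigr].
\end{equation}
In particular, the following are equivalent.
\begin{enumerate}
\item $W^O(E)=W(E)$ for every environment $E$.
\item $\V(S)\le w(N,J)$ whenever $N\subseteq S\subseteq J$.
\end{enumerate}
\end{theorem}

For an example, let $\V(S)=\max\{\min S,\max_{s\in S}\varphi(s)\}$, where $\varphi$ is continuous and $\varphi(s)\le s$. Then $w(N,J)\ge\V(N)\ge\min S$, and $w(N,J)\ge\max_J\varphi$ because $s\in\tau(s)$. So the principle holds. For $\varphi(s)=-|s|$, this evaluation is internal but is not of the form \eqref{eq:formula}, since $\V(\{-2,0\})=0>-1=\V(\{-1,1\})$. Section \ref{sec:example} gives a subtler example.

Both directions of the proof use one observation. If $x\mapsto T(x)$ is upper hemicontinuous with low values, then $d_H(T(x)\cup T(y),T(x))\to0$ as $y\to x$. Hence
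\begin{equation}\label{eq:union}
T(x)\cup T(y)\text{ is low for all }y\text{ sufficiently close to }x.
\end{equation}

The first lemma is for sufficiency. Let $I(q)=D(q\,\|\,\prod_iq_i)$ be the relative entropy of $q$ with respect to the product of its marginals. It is the sum of the marginal entropies minus the joint entropy, so it is continuous in $q$.

\begin{lemma}\label{lem:information}
Let $q'$ be the action distribution of an equilibrium under $q\in\CE(E)$. Then $I(q')\le I(q)$, and equality implies $S(q')=S(q)$.
\end{lemma}

\begin{proof}
Let $P$ be the joint law of the signals $x$ and actions $y$. Let $P_0$ be their law when the signals are drawn from $\prod_iq_i$ and the same strategies are used. Then $D(P\|P_0)=I(q)$. Under $P_0$, $y$ has law $\prod_iq'_i$, and $x$ given $y$ has law $\prod_i\rho_i(\cdot\mid y_i)$, where $\rho_i$ is the law of $x_i$ given $y_i$. The chain rule gives
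\[
I(q)=I(q')+\sum_yq'(y)\,D\Bigl(P(\cdot\mid y)\,\Big\|\,\prod_i\rho_i(\cdot\mid y_i)\Bigr).
\]
If $I(q')=I(q)$, then $P(x\mid y)=\prod_i\rho_i(x_i\mid y_i)$. The device that sends $(x_i,y_i)$ to each agent $i$ then arises from $q$, and also from $q'$, by giving each agent private noise drawn independently given his own signal. Such noise does not change the equilibrium action distributions. An equilibrium without it survives when it is ignored, and an equilibrium with it can be averaged over the noise.
\end{proof}

The second lemma is the construction. A \textit{blueprint} consists of:
\begin{itemize}
\item a finite set $\Lambda$ of \textit{labels}, each with a payoff $t_k\in\R$ and a \textit{level} $\ell(k)\in\{0,\dots,n\}$, including a label $o$ of level $0$ (write $\Lambda_+$ for the labels of positive level);
\item sets $D_0=\varnothing$ and $D_1,\dots,D_{n+1}\subseteq\Lambda_+$ such that, for $1\le\ell\le n$, $D_\ell$ contains every label of level $\ell$ and none of higher level;
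\item a number $\eta\in(0,1/2)$;
\item a finite set $\mathcal C$ of pairs $(C,k)$, where $k\in\Lambda_+$ and $C\subset\Delta(\Lambda)$ is a polytope containing no vertex of $\Delta(\Lambda)$.
\end{itemize}
A label $k$ is \textit{available} at $\alpha\in\Delta(\Lambda)$ if $\ell(k)=0$, or $\alpha\in C$ for some $(C,k)\in\mathcal C$, or $k\in D_{\ell(j)}$ for some $j$ with $\alpha_j\ge1-\eta$.

\begin{lemma}\label{lem:construction}
For every blueprint there is an environment $E$ with these properties.
\begin{enumerate}
\item For every $q\in\CE(E)$ there is an $\alpha\in\Delta(\Lambda)$ such that
\[
S(q)=\{\alpha\cdot t\}\cup\{t_k\colon k\text{ is available at }\alpha\}.
\]
\item Some device $\lambda$ has $S(\lambda)=\{t_k\colon\ell(k)=0\text{ or }k\in D_{n+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $\delta\le\min\{1/4,1/|\Lambda|\}$ and $\max_j\alpha_j\le1-\delta$ on every polytope in $\mathcal C$.

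\medskip\noindent\textit{Step 1: the game.}
There are three kinds of \textit{modes}, each bearing a label $k$: an \textit{idle} mode for each $k$ of level $0$; a \textit{survey} $(C,k)$ for each member of $\mathcal C$; and a \textit{relay} $(\ell,k)$ for each $1\le\ell\le n+1$ and $k\in D_\ell$. A \textit{record} is one of the following:
\begin{itemize}
\item an idle mode;
\item a survey, a \textit{coin} $z\in\{0,1\}$, and a \textit{report}, which can be any mode;
\item a relay, a coin, and a \textit{mark}, which is ``clean'' or ``flagged.''
\end{itemize}
I also write $o$ for the unique mode and the unique record with label $o$. The agents are the panelists, the witnesses, an auditor, and a bettor.

Each \textit{panelist} has a \textit{view} of each record. The \textit{keeper} and the \textit{clerk} view the whole record. Each relay $\mu=(\ell,k)$ has two further panelists. Its \textit{holder} views the label, and also the coin if the label has level at least $\ell$ or the mode is $\mu$. Its \textit{spoiler} views the label, and also the coin if the label has level greater than $\ell$. Every panelist's view of $o$ is denoted $o$.

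Each \textit{witness} $d$ has a finite action set and, for each record $\omega$, a \textit{target} distribution $\pi_d(\cdot\mid\omega)$ on it with independent coordinates.
\begin{itemize}
\item For each mode $m$, the \textit{mode witness} $m$ chooses a bit. The target is $0$ if the mode of $\omega$ is $m$, and uniform otherwise.
\item Give the modes distinct numbers $p(m)\in(0,1)$. Put $p_m^\pm(m)=0$ and, for $m'\ne m$, put $p_m^+(m')=p(m')$ and $p_m^-(m')=1-p(m')$. For each survey $\mu$, mode $m$, and sign, the \textit{survey witness} $(\mu,m,\pm)$ chooses two bits. Under the target, the first is $1$ with probability $p_m^\pm(\text{mode of }\omega)$. The second is $1$ with probability $p_m^\pm(\text{report of }\omega)$ if $\omega$ has mode $\mu$, and is uniform otherwise.
\item The \textit{coin witness} chooses $c\in\Lambda\cup\{\text{blank}\}$ and bits $(x_j)_{j\in\Lambda}$. Under the target, $c$ is the label of $\omega$ or blank, each with probability $1/2$. If $\omega$ has label $j$ and coin $z$, then $x_j=z$ with probability $3/4$. All other bits are uniform.
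\end{itemize}

The clerk's action is a record $\omega$, which I call \textit{the} record. Some agents own \textit{tests}, which are functions of $\omega$ and the witnesses' actions $a_d$. Each test is one of the following expressions minus $\frac\delta2\one\{\omega=o\}$.
\begin{itemize}
\item The keeper owns $\pm\one\{\omega=\omega_0\}\bigl(\one\{a_d=x\}-\pi_d(x\mid\omega_0)\bigr)$ for every record $\omega_0\ne o$, witness $d$, and action $x$ of $d$.
\item The spoiler of $\mu$ owns $\one\{\text{mode }\mu,\text{ clean}\}\bigl(\delta/2-\one\{\text{coin }z\}\bigr)$ for $z=0,1$.
\item The auditor owns $\one\{\text{label }k\}\bigl(\delta-\one\{\text{coin }z\}\bigr)$ for $k\in\Lambda_+$ and $z=0,1$. For each relay $\mu$, he owns $\one\{\text{mode }\mu\}\bigl(\one\{\text{flagged}\}-\eta\bigr)$. For each survey $\mu=(C,k)$, write $C$ as the set of $\alpha\in\Delta(\Lambda)$ with $\alpha\cdot f\le0$ for finitely many $f\in\R^\Lambda$. For each of these $f$, he owns $\one\{\text{mode }\mu\}\,f(\text{label of the report})$.
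\end{itemize}
Every test equals $-\delta/2$ when the record is $o$.

A panelist chooses one of his possible views or one of his tests. The auditor chooses ``pass'' or one of his tests. A profile is \textit{coherent} if the auditor passes and every panelist plays his view of the record. A test pays its value. Passing and the view $o$ pay $0$. Any other view pays $0$ if the profile is coherent and $-1$ if it is not.

The bettor abstains or chooses a triple $(d,x,\pm)$, in which case witness $d$ pays him $\pm\one\{\omega=o\}(\one\{a_d=x\}-\pi_d(x\mid o))$. The bettor and the witnesses have no other payoffs. The principal receives $t_k$, where $k$ is the label of the record.

\medskip\noindent\textit{Step 2: equilibria under any device.}
Fix an equilibrium. A panelist can guarantee $0$, so he plays a view other than $o$ only when he is certain of coherence. Thus whenever a test is chosen, the clerk plays $o$ and the test pays $-\delta/2$. Its owner could get $0$, so no test is chosen. In an incoherent profile, then, every panelist would play $o$ and the auditor would pass, but that profile is coherent. So play is always coherent, and every test has nonpositive conditional expectation at every signal of its owner.

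Agents randomize independently, so coherence makes each panelist's action deterministic given his signal. In particular, the keeper's signal determines the record. By his tests, given any signal at which he plays $\omega\ne o$, each witness's action has law $\pi_d(\cdot\mid\omega)$. Next, witness $d$ can guarantee an expected payoff of $0$ by playing $\pi_d(\cdot\mid o)$. So the bettor's equilibrium payoff is at most $0$, and no bet has positive expectation. Hence, given that the record is $o$, each witness's action has law $\pi_d(\cdot\mid o)$.

Conversely, suppose that play is coherent, the mode is constant, every test has nonpositive conditional expectation at every signal of its owner, and the bettor abstains. If the mode is $o$, suppose also that each witness plays his target at every signal. Then nobody gains by deviating. In particular, under any device, each idle mode is the outcome of an equilibrium.

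\medskip\noindent\textit{Step 3: a direct device has no other payoffs.}
Fix $q\in\CE(E)$ and apply Step 2 to obedience. The device draws an \textit{old record} $\omega$, tells each panelist his view of it, and tells the auditor nothing. Given $\omega$, witness $d$'s signal has law $\pi_d(\cdot\mid\omega)$. I consider only old records of positive probability. Let $\alpha$ be the law of the old label. Obedience yields $\alpha\cdot t$, and the auditor's tests give
\begin{equation}\label{eq:coin}
\Prb(\text{old label }j,\text{ old coin }z)\ge\delta\alpha_j-\tfrac\delta2\alpha_o\qquad(j\in\Lambda_+,\ z=0,1).
\end{equation}

In any equilibrium under $q$, the \textit{new record} that is played is a function of the old one. Suppose some old record has a new mode $\mu$ different from its old mode. At that old record, mode witness $\mu$ can receive either signal and must play $0$. So he always plays $0$, and no new mode other than $\mu$ can occur. Thus either the new mode always equals the old one, and the payoff is $\alpha\cdot t$, or the new mode is a constant $\mu$, and the payoff is $t_k$ for its label $k$. In the latter case I show that $k$ is available or $t_k=\alpha\cdot t$. This is immediate if $\mu$ is idle.

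\textit{Suppose $\mu=(C,k)$ is a survey.} By the auditor's tests, the law of the new report's label lies in $C$. So the new report is not constant. If every old record has mode $\mu$, then $t_k=\alpha\cdot t$. Otherwise take an old record of mode $m\ne\mu$, and let $m'$ be its new report. Witnesses $(\mu,m',\pm)$ must set their second bit to $0$ at every signal possible at this record. If $m'\neq m$, all four signals are possible, and the new report would always be $m'$. Hence $m'=m$, and witnesses $(\mu,m,\pm)$ set their second bit to $0$ at the signals $(0,0)$ and $(0,1)$.

Now take any old record whose new report $m_2$ differs from $m$, and let $m_1$ be its old mode. These two witnesses play a second bit of $1$ only when the first bit of their signal is $1$. So
\[
0<p_m^\pm(m_2)\le p_m^\pm(m_1)\quad\text{for both signs}.
\]
This forces $m_1\ne m$ and $p(m_1)=p(m_2)$, so $m_1=m_2$ and equality holds. The signal $(1,0)$ is possible at every old record whose mode is not $m$. Equality therefore forces witness $(\mu,m,+)$ to play a second bit of $1$ at that signal. Since the new report is not constant, such an old record exists. It follows that any old record with new report $m$ cannot send $(1,0)$, and so has mode $m$. The new report thus always equals the old mode. Hence $\alpha\in C$, and $k$ is available.

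\textit{Suppose $\mu=(\ell,k)$ is a relay.} Let $g(c,x)$ be the probability that the coin witness sets his $k$th bit to $1$ at the signal $(c,x)$. Given an old record with new coin $z'$, the mean of $g$ is $1/4+z'/2$. The law of his signal depends only on the old label and old coin, so these determine $z'$. Call an old label $j$ \textit{live} if both new coins occur with it. If $j$ is live, then
\[
\mathbb E[g\mid j,z=1]-\mathbb E[g\mid j,z=0]=\pm\tfrac12 .
\]
The left side is half the mean of $g|_{x_j=1}-g|_{x_j=0}$ over the other coordinates, and $0\le g\le1$. So $g(\text{blank},x)$ is identically $x_j$ or identically $1-x_j$. At most one label can therefore be live.

The spoiler of $\mu$ knows the old label. At any signal of his that determines the new coin, his tests force the new record to be flagged. By the auditor's test, flagged records have probability at most $\eta$. So there is a live label $j$, it has $\alpha_j\ge1-\eta$, and the spoiler does not view its coin. That is, $\ell(j)\le\ell$. The holder of $\mu$ must announce both new coins at label $j$, so he has more than one signal there. That is, $\ell(j)\ge\ell$ or $j=k$. If $\ell(j)=\ell$, then $k\in D_\ell=D_{\ell(j)}$. If $j=k$, then again $k\in D_{\ell(j)}$. So $k$ is available.

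\medskip\noindent\textit{Step 4: every available label occurs.}
Labels of level $0$ were covered in Step 2. In the two constructions below the new mode $\mu$ is constant, the auditor passes, and the bettor abstains. Every witness coordinate that I do not mention has a target that depends only on $\mu$, and is drawn afresh from it.

Let $\mu=(C,k)$ with $\alpha\in C$. Choose $j$ maximizing $\alpha_j$, so that $\delta\le\alpha_j\le1-\delta$. Let the new report be the old mode, and let the new coin be $\one\{\text{old label}=j\}$. Every panelist can compute his new view. Each survey witness of $\mu$ copies the first bit of his signal into his second bit. The coin witness sets his $k$th bit to $\one\{c=j\}$ if $c$ is not blank, and uniformly otherwise. Given each old record, every witness meets his new target, so the keeper's tests have mean zero. The auditor's tests are satisfied, and the spoilers' tests vanish.

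Next let $\alpha_j\ge1-\eta$ and $k\in D_{\ell(j)}$, and take $\mu=(\ell(j),k)$. Let $z^*$ be a least likely value of the old coin given label $j$. At old label $j$, let the new record be clean and keep the old coin. At all other old labels, let it be flagged with coin $z^*$. Since $\ell(k)\le\ell(j)$, every panelist who must announce the new coin views the old coin at label $j$. The coin witness sets his $k$th bit to $x_j$ if $c\in\{j,\text{blank}\}$, and to $z^*$ otherwise. Given each old record, this bit equals the new coin with probability $3/4$, so the keeper's tests have mean zero.

The spoiler of $\mu$ does not view the old coin at label $j$. Given that label, each coin has probability at least $\delta/2$, by \eqref{eq:coin} and $\alpha_o\le1-\alpha_j<\alpha_j$. So his tests are satisfied, and the other spoilers' tests vanish. For the auditor, flagged records have probability $1-\alpha_j\le\eta$. The new coin is $1-z^*$ with probability at least $\alpha_j/2\ge\delta$. By \eqref{eq:coin}, it is $z^*$ with probability at least
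\[
\delta\alpha_j+(1-\delta/2)(1-\alpha_j)\ge\delta.
\]
This proves (i).

\medskip\noindent\textit{Step 5: the indirect device.}
Let $\lambda$ draw a fair coin $z$ and show it to the keeper, the clerk, the coin witness, every holder, and the spoiler of every relay $(\ell,k)$ with $\ell\le n$. Everyone else receives a constant signal.

In an equilibrium, the mode witnesses act independently of the record, so only one mode occurs. If it is a survey, its witnesses force a constant report for the same reason, which the auditor's tests exclude. If it is a relay with $\ell\le n$, its spoiler knows the record. Every record must then be flagged, which the auditor's tests also exclude.

The remaining modes all occur. The idle ones do by Step 2. For a relay $(n+1,k)$, play the clean record with coin $z$. Everyone whose view or target depends on $z$ knows it, while this relay's spoiler and the auditor regard it as fair. So all tests are satisfied. This proves (ii).
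\end{proof}

\subsection{Completing the proof of necessity}

I prove ``$\ge$'' in \eqref{eq:loss}. Fix $N\subseteq S\subseteq J$, a grounded spine $\tau$ for some $r>\V(N)$, and $\varepsilon>0$. I may assume that $J$ is not a point, as otherwise $\V(S)=\V(N)\le w(N,J)$. I construct an environment in which every obedient direct device has a payoff set within $\varepsilon$ of a low set, while some device has a payoff set within $\varepsilon$ of $S$. All these sets lie in $J$. Letting $\varepsilon\to0$, uniform continuity then gives $\sup_E[W(E)-W^O(E)]\ge\V(S)-r$, which suffices.

\medskip\noindent\textit{Labels.}
Divide $J$ into finitely many closed intervals of length at most $\varepsilon$, called \textit{cells}. Write $[T]$ for the set of cells that meet $T$. The labels of level $0$ are the points of a finite $\varepsilon$-dense subset of $N$, each with itself as payoff. Let $o$ be any of them, and put $G_0=N$.

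The other labels are the cells, which receive levels in rounds $\ell=1,2,\dots$. In round $\ell$, let $Z$ be the union of the cells that have no level yet. By groundedness, there is a low set $G_\ell$ that meets $Z$ and is attached at every point of $G_\ell\cap Z$. Give each remaining cell $k$ that meets $G_\ell$ the level $\ell$ and a payoff $t_k\in k\cap G_\ell$. Put $D_\ell=[G_\ell]$. The process ends after some number $n$ of rounds. Put $D_{n+1}=[S]$. These sets meet the requirements of a blueprint.

\medskip\noindent\textit{Chains.}
For every label $k$ there are low sets
\[
G_{\ell(k)}=T_0^k,\ T_1^k,\ \dots,\ T_m^k=\tau(t_k),
\]
all containing $t_k$, with consecutive ones nested. For cells this is attachment, and for level $0$ it follows from $N\subseteq\tau(t_k)$. Repeating sets, I take $m\ge1$ to be the same for all $k$.

There are also points $\min J=s_0<s_1<\dots<s_u=\max J$ that include every $t_k$, have gaps at most $\varepsilon$, and make each $\tau(s_{i-1})\cup\tau(s_i)$ low. To find them, give each $s\in J$ a neighborhood of radius at most $\varepsilon$ on which \eqref{eq:union} holds for $\tau$. Cut $J$ at the points $t_k$. By Cousin's lemma, each piece can be divided into finitely many closed intervals, each contained in the neighborhood of one of its own points. List those points and all the endpoints in order.

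Let $I_i$ be the closed interval of points of $J$ for which $s_i$ is a nearest member of the list. Choose $\eta>0$ with $(m+1)\eta<1/2$ and so small that, whenever $\alpha_k\ge1-(m+1)\eta$, the number $\alpha\cdot t$ is within $\varepsilon$ of $t_k$ and belongs only to the interval $I_i$ with $s_i=t_k$.

\medskip\noindent\textit{Polytopes.}
Cover $\Delta(\Lambda)$ by the following regions, each of which \textit{carries} a low set:
\begin{align*}
C_{k,i}&=\{\alpha\colon i\eta\le1-\alpha_k\le(i+1)\eta\}&&\text{carries }T_i^k\quad(k\in\Lambda,\ 0\le i\le m),\\
C_i&=\{\alpha\colon\alpha\cdot t\in I_i,\ \max_k\alpha_k\le1-(m+1)\eta\}&&\text{carries }\tau(s_i)\quad(0\le i\le u).
\end{align*}
Only the corners $C_{k,0}$ contain vertices. Let $\mathcal C$ consist of the pairs $(C,k')$ in which $C$ is a nonempty region other than a corner and $k'$ is a cell meeting the set that $C$ carries. Apply Lemma \ref{lem:construction} to this blueprint.

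Fix $\alpha$, and let $T$ be the union of the sets carried by the regions that contain it. If $\alpha$ lies in both $C_{k,m}$ and $C_i$, these regions carry the same set $\tau(t_k)$, by the choice of $\eta$. Therefore $T$ is one carried set, or the union of two consecutive sets $T_i^k$, or the union of two consecutive sets $\tau(s_i)$. In each case $T$ is low and has a point within $\varepsilon$ of $\alpha\cdot t$.

If the only region containing $\alpha$ is the corner of a label of level $0$, then $T=N$ and the available labels are those of level $0$. Otherwise the available labels are those of level $0$ together with $[T]$. In both cases the set in Lemma \ref{lem:construction}(i) is within $\varepsilon$ of $T$. The set in Lemma \ref{lem:construction}(ii) is within $\varepsilon$ of $S$. \qed

\subsection{Sufficiency and the largest loss}

I prove ``$\le$'' in \eqref{eq:loss}. Fix $E$ and write $N=\mathsf N(E)$ and $J=\mathsf J(E)$. Since $N\subseteq S(\lambda)\subseteq J$ for every $\lambda$, it is enough to show that $w(N,J)\le W^O(E)$. Take any $r>W^O(E)$. Then $r>\V(N)$, and $S(q)$ is low for every $q\in\CE(E)$.

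Join a minimizer and a maximizer of $v$ on $\CE(E)$ by a segment, and parametrize it affinely as $(q_s)_{s\in J}$ with $v(q_s)=s$. (If $J$ is a point, take any one device.) Then $\tau(s)=S(q_s)$ is a spine.

Let $q\in\CE(E)$ and $s=v(q)$. On the segment from $q$ to $q_s$, every payoff set is low and contains $s$. By \eqref{eq:union}, each of these sets is joined to all nearby ones through their low union, which contains both. The segment is connected, so $S(q)$ is attached at $v(q)$.

Now let $Z\subseteq J$ be nonempty and closed. Choose $q$ to minimize $I$ on the nonempty compact set $\{q\in\CE(E)\colon v(q)\in Z\}$. The set $S(q)$ meets $Z$ at $v(q)$. If $s\in S(q)\cap Z$, let $q'$ be the action distribution of an equilibrium under $q$ with payoff $s$. Minimality gives $I(q')\ge I(q)$, so Lemma \ref{lem:information} gives $S(q')=S(q)$. Since $v(q')=s$, this set is attached at $s$. Hence $\tau$ is grounded and $w(N,J)\le r$. This completes the proof of Theorem \ref{thm:main}. \qed

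\subsection{Groundedness cannot be dropped}\label{sec:example}

Let $B_1=[0,2]\cup\{5\}$, $B_3=\{0\}\cup[2,4]$, $B_5=\{0,1\}\cup[4,6]$, $B_2=B_1\cup B_3$, and $B_4=B_3\cup B_5$. Write $S^+=\{\max\{s,0\}\colon s\in S\}$, and define
\begin{align*}
\psi(S)&=\max\bigl\{0,\tfrac1{10}-\min_id_H(S^+,B_i)\bigr\},\\
\V(S)&=\max\bigl\{\min S,\ \min\{\max S,0\}-\psi(S)\bigr\}.
\end{align*}
This evaluation is continuous and internal.

Take $N=\{-1\}$, $J=[-1,6]$, and $r=-1/20$. Put $\tau(s)=\{-1,s\}$ for $s<-1/10$. On $[-1/10,2)$, $\{2\}$, $(2,4)$, $\{4\}$, and $(4,6]$, put $\tau(s)=\{-1,s\}\cup B_i$ with $i=1,\dots,5$, respectively. This is a spine, and $\V(\{-1,0\})=0>r$. A criterion based on spines alone would therefore predict that the principle fails.

In fact it holds. Fix $N\subseteq S\subseteq J$. If $\V(S)=\min S$, then $\V(S)\le\V(N)\le w(N,J)$. If $\max J\le0$, then $\V(S)\le\max J=\V(\tau(\max J))$ for every spine $\tau$. In the remaining case $\V(S)\le0<\max J$, and it suffices to rule out a grounded spine $\tau$ for $r\le0$.

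Such a spine has $\min J\le\V(N)<0$, so $0\in J$. A low set $T$ with a nonnegative point has $d_H(T^+,B_i)<1/10$ for some $i$. Call it \textit{left} if $i\le2$, \textit{middle} if $i=3$, and \textit{right} if $i\ge4$. A left set has a point near $1/2$ and none near $6$, and a right set has the reverse. So a left and a right set are never nested. By upper hemicontinuity, $\tau$ cannot switch between left and right on an interval on which it takes no middle value.

The set $\tau(0)$ shows that $1/2\in J$. The set $\tau(1/2)$ must be left, so $4.5\in J$, and $\tau(4.5)$ must be right. No middle set meets $[0.5,1.1]$ or $[4.5,5.1]$. Hence $\tau$ is left on the first interval and right on the part of the second that lies in $J$. Let $Z=J\cap([0.9,1.1]\cup[4.9,5.1])$. Any low set that meets $Z$ is left or right, and meets both parts of $Z$. If it is left, it is not attached at its points near $5$. If it is right, it is not attached at its points near $1$. So $\tau$ is not grounded.

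\section{Two Agents and Translation Monotonicity}

I now assume that $\V$ is internal, and consider the following axiom.

\begin{axiom}[Translation Monotonicity]\label{ax:translation}
$\V(S+c)\ge\V(S)$ for every $S\in\K(\R)$ and $c>0$.
\end{axiom}

Payoff monotonicity makes $\V$ an increasing function of $\min S$ and $\max S$ \citep[Lemma 4.5]{W26a}, so it implies the axiom. The converse fails: the maximum of $S$ minus the length of its largest gap is continuous, internal, and translation monotone, but it depends on more than the endpoints.

\begin{theorem}\label{thm:two}
Let $\V$ be internal. If $W^O(E)=W(E)$ for every environment with two agents, then there is an admissible $h$ such that
\[
\V(S)\le\max\{\min S,h(\max S)\}\qquad\text{for every }S\in\K(\R),
\]
with equality whenever $h(s)<h(\max S)$ for all $s<\max S$. If $\V$ satisfies Axiom \ref{ax:translation}, the following are equivalent.
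\begin{enumerate}
\item $W^O(E)=W(E)$ for every environment.
\item $W^O(E)=W(E)$ for every environment with two agents.
\item $\V$ satisfies \eqref{eq:formula} for some admissible $h$.
\end{enumerate}
\end{theorem}

With one agent every device has payoff set $\mathsf N(E)$, so two is the smallest possible number. The theorem also shows that the internal evaluations that commute with translations and satisfy the principle are exactly $\max\{\min S,\max S-c\}$ for $c\in[0,\infty]$.

Sums of sets below are Minkowski sums.

\begin{lemma}\label{lem:cycles}
Fix $a\in\R$ and finitely many pairs $(n_j,t_j)$, $j\ge1$, with integers $n_j\ge3$ and $t_j\in\R$. Designate some of the indices as \emph{lenient}. For $n\ge3$, let $S_n=\{a\}\cup\{t_j\colon n_j\text{ divides }n\}$. There is an environment $E$ with two agents such that:
\begin{enumerate}
\item every $q\in\CE(E)$ has $S(q)=\alpha_0\{a\}+\sum_j\alpha_jS_{n_j}$ for some probability vector $\alpha$;
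\item $W(E)\ge\V(\conv S_n)$ for every $n\ge3$;
\item if every $n_j=3$, some device has payoff set $\{a\}\cup\{t_j\colon j\text{ is lenient}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$, take a cycle of length $2n_j$ whose vertices alternate between actions of agent 1 and actions of agent 2. Each vertex $e$ has a \textit{cap} $p_e=1/2$, except that one vertex of agent 1 on each lenient cycle has cap $2/3$. A vertex pays $0$ against either neighbor and $-1$ against anything else. Each agent also has a safe action $o$, which pays $0$, and a test for each of his vertices $e$ and each neighbor $e'$ of it. This test pays $1-p_e$ against $e'$, pays $-p_e$ against the other neighbor of $e$, and pays $-1$ against anything else. The principal receives $t_j$ if agent 1 plays a vertex of cycle $j$, and $a$ otherwise.

Consider an equilibrium under any device. An agent plays a vertex only if he is certain that his opponent plays a neighbor. So a test never meets a vertex, pays $-1$, and is never chosen. It follows that at every signal an agent does one of two things:
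\begin{itemize}
\item he plays $o$, and is certain that his opponent does; or
\item he plays a single vertex $e$, is certain that his opponent plays a neighbor of $e$, and gives neither neighbor probability above $p_e$.
\end{itemize}
The vertex is single because both neighbors have positive probability, and distinct vertices have distinct pairs of neighbors. Conversely, any such profile is an equilibrium. The only deviation to check is from $e$ to a test of another vertex. That test pays $-1$ with probability at least $1/3$ and at most $1/2$ otherwise, so its expected payoff is at most $0$.

Let $\lambda_n$ draw a uniform edge of a cycle of length $2n$ and tell each agent his endpoint. In equilibrium, either all signals play $o$ or all play on one cycle $j$. In the second case the two neighbors of each signal play different vertices, so the strategies wind around cycle $j$ without backtracking. This is possible exactly when $n_j$ divides $n$. Hence $S(\lambda_n)=S_n$. Constant signals give the payoff set $\{a\}$.

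The payoff set of a public lottery over devices is the weighted sum of their payoff sets. In an obedient direct device, the two edges at any vertex with cap $1/2$ have equal probability, so all edges of a cycle do. The device is thus a public lottery over constant signals and the $\lambda_{n_j}$, which proves (i). A uniform public lottery over $m$ copies of $\lambda_n$ has a payoff set that converges to $\conv S_n$ as $m\to\infty$, which proves (ii).

For (iii), split one signal of agent 1 in $\lambda_3$ into two equally likely signals, with beliefs $(2/3,1/3)$ and $(1/3,2/3)$ over its two neighbors. In an equilibrium on cycle $j$, each of these signals must play a vertex with cap $2/3$, so $j$ is lenient. If $j$ is lenient, identifying the original cycle with cycle $j$ so that the split signal plays that vertex gives an equilibrium. Playing $o$ is always an equilibrium.
\end{proof}

\subsection{Completing the proof}

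\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose the principle holds with two agents. Fix $c\le a\le b$, and let $\mathcal S=\{S\in\K(\R)\colon a\in S\subseteq[c,b]\}$, a compact family. I first show that
\begin{equation}\label{eq:intervals}
\V(F)\le\max_{0\le\theta\le1}\V\bigl((1-\theta)\{a\}+\theta[c,b]\bigr)\qquad(F\in\mathcal S).
\end{equation}
Apply Lemma \ref{lem:cycles} with all $n_j=3$, with the $t_j$ an $\varepsilon$-dense subset of $[c,b]$, and with $j$ lenient when $t_j$ is within $\varepsilon$ of $F$. Some device has a payoff set within $\varepsilon$ of $F$. Every obedient direct device has a payoff set within $\varepsilon$ of an interval on the right of \eqref{eq:intervals}. Letting $\varepsilon\to0$ proves the claim.

Let $r=\max_{\mathcal S}\V$, and suppose $r>a$. Let $b_0$ be the least value of $\max S$ among the maximizers, so $b_0\ge r>a$. Apply \eqref{eq:intervals} with $b_0$ in place of $b$. The intervals with $\theta<1$ have maximum below $b_0$, and hence value below $r$. Therefore $\V([c,b_0])=r$.

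Take a finite $T\in\mathcal S$ with $\max T=b_0$. Apply Lemma \ref{lem:cycles} to the pairs $(6,b_0)$, $(5,c)$, and $(3,t)$ for $t\in T\setminus\{b_0\}$. Then
\[
S_6=T,\qquad S_3=T\setminus\{b_0\},\qquad S_5=\{a,c\},\qquad\conv S_{30}=[c,b_0].
\]
So $W^O(E)=W(E)\ge r$. The sets in Lemma \ref{lem:cycles}(i) form a compact subfamily of $\mathcal S$, so one of them has value $r$. All of them except $T$ have maximum below $b_0$. Hence $\V(T)=r$. By continuity, this holds for every $T\in\mathcal S$ with $\max T=b_0$, and in particular for $\{a,b_0\}$.

Define $g(a,b)=\max_{a\le s\le b}\V(\{a,s\})$. We have shown that $r=g(a,b)$ when $r>a$, and this is trivial when $r=a$. In particular, neither $r$ nor $b_0$ depends on $c$. This gives two conclusions.
\begin{enumerate}[label=(\alph*)]
\item $\V(S)\le g(a,\max S)$ whenever $a\in S$.
\item If $g(a,b)>a$ and $b_0$ is the least $s\ge a$ with $g(a,s)=g(a,b)$, then $\V(T)=g(a,b)$ for every $T$ with $a\in T$ and $\max T=b_0$.
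\end{enumerate}

Suppose $g(a,b)>a$, and take any $a'\le b$. If $a'\ge b_0$, then $g(a',b)\ge a'\ge b_0\ge g(a,b)$. If $a'<b_0$, then (b) and (a) give
\[
g(a,b)=\V(\{a',a,b_0\})\le g(a',b_0)\le g(a',b).
\]
So $g(a,b)$ equals $h(b)\coloneqq\inf_{a'\le b}g(a',b)$ whenever it exceeds $a$. That is, $g(a,b)=\max\{a,h(b)\}$. For every $a$, the function $g(a,\cdot)$ is increasing and continuous, and $g(b,b)=b$. Hence $h$ is admissible.

Now take any $S$, with $a=\min S$ and $b=\max S$. The stated inequality is (a). If $h(b)\le a$, internality makes it an equality. Suppose $h(b)>a$. Then $b_0$ is the least $s$ with $h(s)=h(b)$, and (b) gives equality when $b_0=b$. This proves the first assertion.

If $b_0<b$, the first assertion applies with equality to $S-(b-b_0)$, whose maximum is $b_0$ and whose minimum is below $h(b)$. Under Axiom \ref{ax:translation},
\[
\V(S)\ge\V\bigl(S-(b-b_0)\bigr)=h(b_0)=h(b).
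\]
So (ii) implies (iii).

That (iii) implies (i) is the sufficiency argument of \citet{W26a}. Under \eqref{eq:formula}, no device has value above $\max\{\min\mathsf N(E),h(\max\mathsf J(E))\}$. The product distribution of a Nash equilibrium secures the first term, and a correlated equilibrium maximizing $v$ secures the second. Finally, (i) implies (ii) trivially.
\end{proof}

\end{document}
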